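\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dcs}{D_{\rm CS}}
\newcommand{\cW}{\mathcal{W}}

\title{Optimal Constants for Exact Sampling Under R\'enyi Entropy and Campbell Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\begin{document}
\maketitle

\begin{abstract}
Fan and Wagner showed that the R\'enyi channel simulation divergence $R_\alpha(P\|Q)$ characterizes, up to an additive constant, the Campbell cost of selecting a $P$-distributed sample from i.i.d.\ $Q$-distributed proposals. We study the best possible constant. For the R\'enyi entropy of the selected index, it is $\frac{1}{1-\alpha}\log\frac1\alpha$ for every $\alpha\in(0,1)$ and $\log e$ for $\alpha=1$, and one sampler meets these bounds at all orders. For the Campbell cost of order $t$, with integer codeword lengths, we give an explicit constant $\Gamma(t)$ and prove that it is the optimal one for every $t\ge\log e-1\approx0.443$. At $t=1$, for example, the known gap of $5.543$ bits becomes $2.065$ bits. For smaller $t$, we show that $\Gamma(t)$ is optimal in the limit of large divergence, and we determine the uniform constant to within $0.42$ bits. For non-lattice i.i.d.\ product distributions, we find the optimal cost up to $o(1)$.
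\end{abstract}

\section{Introduction}

In exact sampling, two parties hold the same infinite list of independent draws from a proposal distribution $Q$. The sender points to one entry, in such a way that the chosen entry has a prescribed target distribution $P$. Only its position is transmitted. This is the basic step in channel simulation \cite{harsha,lielgamal}, and its cost is the length of the codeword describing the position. Campbell's criterion \cite{campbell} averages this length on an exponential scale, so that rare long codewords are expensive.

A simple example shows where the cost comes from. Let $P$ be $Q$ conditioned on an event of small probability $\epsilon$. The sender has to wait for an entry in that event, which suggests a cost of $\log(1/\epsilon)$ bits. However, the waiting time is geometric rather than uniform on $1/\epsilon$ values, and its codewords must have integer lengths. Each of these effects adds a constant.

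For a general pair, Fan and Wagner \cite{fanwagner} identified the quantity that takes the place of $\log(1/\epsilon)$. They proved that their R\'enyi channel simulation divergence is a lower bound on the Campbell cost, and that it is achievable within a constant depending only on the Campbell parameter. Their constant exceeds the one in the example by at least two bits. It is therefore natural to ask whether any pair is worse than the example.

We show that none is, for the R\'enyi entropy of every order in $(0,1]$ and for the Campbell cost of every order $t\ge\log e-1$. A general target is a mixture of conditional distributions, one for each level of the likelihood ratio. Such a mixture is easy to handle if every level may use a Poisson number of proposals with a fractional mean. The difficulty is to return to whole proposals and whole codewords without any loss. Our approach rests on the fact that one proposal is slightly more useful than a Poisson number of proposals with mean one. If single proposals are used at well-chosen levels, the saving pays for the rounding.

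\noindent\emph{Notations.} We write $\mathbb N_0=\{0,1,\ldots\}$, $\mathbb N_1=\{1,2,\ldots\}$ and $a_+=\max\{a,0\}$. The logarithms $\log$ and $\ln$ have bases $2$ and $e$.

\section{Problem Formulation}

Let $P\ll Q$ be probability measures on a measurable space $(\mathcal U,\mathcal F)$, and let $U_1,U_2,\ldots$ be i.i.d.\ with law $Q$. An \emph{exact sampler} uses this sequence and private randomness to choose $K\in\mathbb N_1$ with $U_K\sim P$. Put $p_i=\Prob(K=i)$. The index is sent with a fixed uniquely decodable binary code on $\mathbb N_1$, whose lengths are $\ell_1,\ell_2,\ldots$. For $t>0$ and $\alpha=1/(1+t)$, the Campbell cost and the R\'enyi entropy are
\[
L(t)=\frac1t\log\E\,2^{t\ell_K},\qquad H_\alpha(K)=\frac1{1-\alpha}\log\sum_ip_i^\alpha ,
\]
and $H_1$ is the Shannon entropy. Let $H_\alpha^*$ be the infimum of $H_\alpha(K)$ over exact samplers, and let $L^*(t)$ be the infimum of $L(t)$ over exact samplers and codes. Campbell's theorem \cite{campbell} gives $H^*_\alpha\le L^*(t)\le H^*_\alpha+1$.

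Write $R=\mathrm dP/\mathrm dQ$. The width function $w(h)=Q(R\ge h)$ is a probability density on $[0,\infty)$, and we denote its distribution function by $W$. The R\'enyi channel simulation divergence \cite{fanwagner} is
\[
R_\alpha=R_\alpha(P\|Q)=\frac1{1-\alpha}\log\cW,\qquad \cW=\int_0^\infty w(h)^\alpha\dd h .
\]
For $\alpha=1$ we put $R_1=\dcs(P\|Q)=-\int w\log w$, the channel simulation divergence of \cite{goc}. We will often use the identities $\alpha t=1-\alpha$ and $\cW^{1+t}=2^{tR_\alpha}$.

\section{Existing Results and Contribution Summary}

\subsection{Existing Results}

Goc and Flamich \cite{goc} proved that the greedy rejection sampler of Harsha et al.\ \cite{harsha} satisfies $H_1(K)\le\dcs(P\|Q)+\log(e+1)$. Hill, Alajaji and Linder \cite{hill} introduced the Campbell criterion into exact sampling and found the first-order rate for product distributions. Fan and Wagner \cite[Thms.~1 and~2]{fanwagner} then obtained
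\begin{equation}\label{eq:fw}
R_\alpha\le H^*_\alpha\le R_\alpha+\frac1{1-\alpha}\log\frac1{\alpha(2^\alpha-1)},\qquad
L^*(t)\le R_\alpha+\frac1{1-\alpha}\log\frac1{\alpha(2^\alpha-1)}+1 .
\end{equation}
Under moment and non-degeneracy conditions, they also showed that the cost for $(P^{\otimes n},Q^{\otimes n})$ is $nD_{1/\alpha}(P\|Q)+\frac12\log n+O(1)$, where $D_{1/\alpha}$ is the R\'enyi divergence.

A parallel line of work treats a whole channel whose input is unknown to the receiver. There the gap to the functional information is at most $\log e$ for the conditional Shannon entropy \cite{ringtoss,flamich,li}. For the conditional R\'enyi entropy, Flamich, Hill, Alajaji and Linder \cite{flamich} obtain the gap $\frac{1-\alpha}\alpha+\frac1{1-\alpha}\log\frac1\alpha$. These results concern a different information measure, and their codes depend on the shared samples, so they do not bound $H^*_\alpha$ or $L^*(t)$.

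\subsection{Contributions}

Put $\beta=(1+t)\ln2$ and $t_0=\log e-1$, so that $\beta\ge1$ exactly when $t\ge t_0$. Define
\begin{equation}\label{eq:constants}
c_\alpha=\frac1{1-\alpha}\log\frac1\alpha,\qquad c_1=\log e,\qquad
\Gamma(t)=\max_{0\le\theta\le\beta}\left\{\log(\beta+\theta)+\frac1t\log\left(1+2(2^t-1)e^{-\theta}\right)\right\}.
\end{equation}
Our main results, Theorems~\ref{thm:converse}--\ref{thm:campbell}, are
\begin{align}
\sup\,\bigl(H^*_\alpha-R_\alpha(P\|Q)\bigr)&=c_\alpha &&\text{for every }0<\alpha\le1,\label{eq:main1}\\
\sup\,\bigl(L^*(t)-R_\alpha(P\|Q)\bigr)&=\Gamma(t) &&\text{for every }t\ge t_0,\label{eq:main2}
\end{align}
where the suprema run over all pairs with finite divergence. The case $\alpha=1$ replaces the constant $\log(e+1)$ of \cite{goc} by the optimal $\log e$. The following table compares \eqref{eq:main2} with \eqref{eq:fw}, in bits.
\begin{center}
\begin{tabular}{lcccc}
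\toprule
 & $t=1/2$ & $t=1$ & $t=3$ & $t\to\infty$\\
\midrule
Campbell gap in \eqref{eq:fw} & $5.058$ & $5.543$ & $6.869$ & $2\log t+O(1)$\\
Optimal gap $\Gamma(t)$ & $1.804$ & $2.065$ & $2.793$ & $\log t+O(1)$\\
\bottomrule
\end{tabular}
\end{center}

For $0<t<t_0$ we do not prove \eqref{eq:main2}. In this range we show that the supremum lies between $\Gamma(t)\ge c_\alpha$ and $c_\alpha+0.42$. We also show, for every $t>0$, that the worst-case gap tends to $\Gamma(t)$ as $R_\alpha\to\infty$ (Theorem~\ref{thm:highrate}). Finally, Theorem~\ref{thm:iid} identifies the $O(1)$ term in the expansion of \cite{fanwagner} in the non-lattice case.

\section{Layer and Code Functionals}

It is convenient to label a layer of the likelihood ratio by the probability below it. Let $h(x)$ be the inverse of $W$ on $[0,1)$, and put
\[
q(x)=w(h(x)),\qquad f(x)=x\,q(x),
\]
with the values at $x=1$ defined as left limits. The function $q$ is non-increasing and left-continuous, and $0<q\le1$ on $[0,1)$. The substitution $\mathrm dx=w(h)\dd h$ gives
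\begin{equation}\label{eq:mixture}
P=\int_0^1Q\bigl(\,\cdot\mid R\ge h(x)\bigr)\dd x,\qquad
\cW=\int_0^1q^{\alpha-1}\dd x,\qquad R_1=\int_0^1\log\frac1q\dd x .
\end{equation}
Since $x^{\alpha-1}$ decreases and $q^{\alpha-1}$ does not, Chebyshev's integral inequality yields
\begin{equation}\label{eq:cheb}
\int_0^1f^{\alpha-1}\dd x\le\frac{\cW}{\alpha}.
\end{equation}

Both costs can be decomposed over probability thresholds. For the entropy, define
\begin{equation}\label{eq:Sigma}
\Sigma(y)=\sum_i\min\{1,p_i/y\}=\min_{I\subset\mathbb N_1\text{ finite}}\left\{|I|+\frac{\Prob(K\notin I)}y\right\},\qquad y>0 .
\end{equation}
Integrating term by term, we get
\begin{equation}\label{eq:entrep}
\sum_ip_i^\alpha=\alpha(1-\alpha)\int_0^\infty y^{\alpha-1}\Sigma(y)\dd y,\qquad
1+H_1(K)\ln2=\int_0^1\Sigma(y)\dd y .
\end{equation}
For a code, let $N_j=\#\{i:\ell_i\le j\}$ and $\Delta_j=2^{t(j+1)}-2^{tj}$. All sums over $j$ run over $\mathbb Z$. Then
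\begin{equation}\label{eq:coderep}
\sum_i2^{-\ell_i}=\sum_j2^{-j-1}N_j,\qquad \E\,2^{t\ell_K}=\sum_j\Delta_j\Prob(\ell_K>j).
\end{equation}
A multiplier $\lambda>0$ for the Kraft inequality determines thresholds $y_j=\lambda2^{-j-1}/\Delta_j$, which satisfy $y_{j+1}=e^{-\beta}y_j$. Define
\begin{equation}\label{eq:chi}
\chi_\lambda(p)=\min_{l\in\mathbb Z}\left\{2^{tl}+\frac{\lambda2^{-l}}p\right\}
=\lambda\sum_j\frac{2^{-j-1}}{\max\{p,y_j\}},\qquad p>0 .
\end{equation}
The two expressions agree because the quantity in braces equals $\sum_{j<l}\lambda2^{-j-1}/y_j+\sum_{j\ge l}\lambda2^{-j-1}/p$. In particular, the minimum is attained at $l=\min\{j:y_j\le p\}$. The function $\chi_\lambda$ is continuous, decreasing, and at most a constant times $p^{\alpha-1}$.

\begin{proposition}\label{prop:ideal}
Suppose that $\cW<\infty$, and let $B,\lambda>0$.
\begin{enumerate}
\item[(i)] There is a measurable $l:(0,1)^2\to\mathbb Z$ such that
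\[
\iint\frac{2^{-l(x,u)}}{u\,q(x)}\dd u\dd x=B,\qquad \iint2^{t\,l(x,u)}\dd u\dd x\le2^{t(R_\alpha+\Gamma(t))}B^{-t}.
\]
\item[(ii)] If $t\ge t_0$, then $\int_0^1\chi_\lambda(f)\dd x\le2^{t(R_\alpha+\Gamma(t))}B^{-t}+\lambda B$.
\item[(iii)] If $t\le1$, then $\int_0^1\chi_\lambda(f)\dd x\le(9/8)^t\,2^{t(R_\alpha+c_\alpha)}B^{-t}+\lambda B$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For each $x$, write $Bq(x)^\alpha/\cW=2^{-n}(\beta+\theta)$ with $n\in\mathbb Z$ and $0\le\theta<\beta$. Set
\[
l(x,u)=n+\min\{i\in\mathbb N_0:u>e^{-\theta-i\beta}\}.
\]
Summing geometric series and using \eqref{eq:constants}, we find
\[
\int_0^12^{-l}\,\frac{\mathrm du}u=2^{-n}(\beta+\theta)=\frac{Bq(x)^\alpha}{\cW},\qquad
\int_0^12^{tl}\dd u=2^{tn}\left(1+2(2^t-1)e^{-\theta}\right)\le2^{t\Gamma(t)}\Bigl(\frac{\cW}{B}\Bigr)^tq(x)^{\alpha-1}.
\]
Both claims now follow from \eqref{eq:mixture}.

(ii) Let $\bar\chi(p)=\int_0^1\chi_\lambda(up)\dd u$. Using the lengths of (i) in \eqref{eq:chi} shows that $\int_0^1\bar\chi(q)\dd x$ is at most the asserted bound. It therefore suffices to prove
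\begin{equation}\label{eq:order}
\int_0^1\chi_\lambda(xq(x))\dd x\le\int_0^1\bar\chi(q(x))\dd x .
\end{equation}
Put $\psi(p)=-p\bar\chi'(p)=\bar\chi(p)-\chi_\lambda(p)$. By \eqref{eq:chi}, for $y_i\le p\le y_{i-1}$,
\[
\psi(p)=\frac\lambda p\sum_j2^{-j-1}\Bigl(\ln\frac p{y_j}\Bigr)_+=\frac{\lambda2^{-i}}p\Bigl(\beta+\ln\frac p{y_i}\Bigr).
\]
The derivative has the sign of $1-\beta-\ln(p/y_i)$, so $\psi$ is non-increasing when $\beta\ge1$. Hence
\[
\Phi(x,p):=x\bigl(\bar\chi(xp)-\bar\chi(p)\bigr)=x\int_x^1\psi(sp)\,\frac{\mathrm ds}s
\]
is non-increasing in $p$. Moreover, $\partial_x\Phi(x,p)=\chi_\lambda(xp)-\bar\chi(p)$ and $\Phi(0+,p)=\Phi(1,p)=0$.

Suppose first that $q$ is a step function with values $q_1\ge\cdots\ge q_n$ and jumps at $a_1<\cdots<a_{n-1}$. The left side of \eqref{eq:order} minus the right side is then
\[
\sum_{i=1}^{n-1}\bigl(\Phi(a_i,q_i)-\Phi(a_i,q_{i+1})\bigr)\le0 .
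\]
In general, take non-increasing step functions $q^{(n)}\ge q$ that converge to $q$ almost everywhere. Since $\bar\chi(q^{(n)})\le\bar\chi(q)$, Fatou's lemma gives \eqref{eq:order}.

(iii) Given $b>0$, write $b=2^{-n-1}(1+s)$ with $0\le s<1$. In \eqref{eq:chi}, average the choices $l=n$ and $l=n+1$ with weights $s$ and $1-s$. Concavity of $z\mapsto z^t$ and the inequality $(1+s)(2-s)\le9/4$ give
\[
\chi_\lambda(p)\le2^{tn}(2-s)^t+\frac{\lambda b}p\le\Bigl(\frac9{8b}\Bigr)^t+\frac{\lambda b}p .
\]
Take $p=f(x)$ and $b=Bf(x)^\alpha/\int_0^1f^{\alpha-1}$, integrate over $x$, and apply \eqref{eq:cheb}.
\end{proof}

\section{Converse}

We first show that the constants in \eqref{eq:constants} cannot be lowered. The extremal pairs are those of the introduction, for which the best index is geometric. A similar comparison appears in \cite{li}. Golomb codes are optimal for geometric distributions, under both the expected length \cite{gvv} and the Campbell cost \cite{baer}, and $\Gamma(t)$ comes from the limiting cost of these codes. We give a direct argument.

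\begin{theorem}\label{thm:converse}
Let $P=Q(\cdot\mid A)$ with $Q(A)=\epsilon$, so that $R_\alpha=\log(1/\epsilon)$. For every $\alpha\in(0,1]$, we have $H^*_\alpha-R_\alpha\to c_\alpha$ as $\epsilon\downarrow0$. For every $t>0$,
\[
\limsup_{\epsilon\downarrow0}\,\bigl(L^*(t)-R_\alpha\bigr)\ge\Gamma(t).
\]
\end{theorem}

\begin{proof}
An exact sampler must choose a proposal in $A$. Hence, for every finite set $I$,
\begin{equation}\label{eq:miss}
\Prob(K\notin I)\ge(1-\epsilon)^{|I|}.
\end{equation}
The sampler that chooses the first proposal in $A$ is exact, and it attains equality for $I=\{1,\ldots,N\}$. By \eqref{eq:Sigma} and \eqref{eq:entrep}, it minimizes $H_\alpha(K)$. Its entropy is
\[
\frac1{1-\alpha}\log\frac{\epsilon^\alpha}{1-(1-\epsilon)^\alpha}\quad(\alpha<1),\qquad
\log\frac1\epsilon-\frac{1-\epsilon}\epsilon\log(1-\epsilon)\quad(\alpha=1).
\]
In both cases this is $\log(1/\epsilon)+c_\alpha+o(1)$.

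For the second claim, let $\theta$ attain the maximum in \eqref{eq:constants}. For $n\in\mathbb N_1$, choose $\epsilon$ so that $a:=-\ln(1-\epsilon)=2^{-n}(\beta+\theta)$. Put
\[
\lambda=2^{n+1}\Delta_ne^{-\theta},\qquad u_j=(\theta+(j-n)\beta)_+ .
\]
Then $u_j$ minimizes $\Delta_je^{-u}+\lambda2^{-j-1}u$ over $u\ge0$, and $\sum_j2^{-j-1}u_j=a$. For any sampler and code, \eqref{eq:coderep}, \eqref{eq:miss} and the Kraft inequality give
\[
\E\,2^{t\ell_K}+\lambda a\ge\sum_j\left(\Delta_je^{-aN_j}+\lambda2^{-j-1}aN_j\right)\ge\sum_j\Delta_je^{-u_j}+\lambda a .
\]
The last sum equals $2^{tn}(1+2(2^t-1)e^{-\theta})=2^{t\Gamma(t)}a^{-t}$. Thus $L^*(t)-R_\alpha\ge\Gamma(t)+\log(\epsilon/a)$, and $\epsilon/a\to1$ as $n\to\infty$.
\end{proof}

\section{Achievability by Top-Down Sampling}

We begin with a lemma that allows us to design a sampler with a random number of proposals. A \emph{candidate scheme} consists of a random countable set of points, marks on these points that are conditionally i.i.d.\ with law $Q$, and a rule that selects one point. The scheme is \emph{exact} if the selected mark has law $P$.

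\begin{lemma}\label{lem:average}
In an exact candidate scheme, suppose that each point is given an index in $\mathbb N_1$, independently of the marks. Suppose also that, for each $i$, the expected number of points with index $i$ is at most one. Then there is an exact sampler whose index $K$ has the same law as the index of the selected point.
\end{lemma}

The proof checks a marriage condition of the kind used for auctions by Border \cite{border}, and for sampling by Liu, Yassaee and Verd\'u \cite{liu}.

\begin{proof}
We use Strassen's theorem \cite[Thm.~11]{strassen}. It concerns probability measures $\nu_1,\nu_2$ on Polish spaces $\mathcal S_1,\mathcal S_2$ and a closed set $\Omega\subset\mathcal S_1\times\mathcal S_2$. It states that some coupling of $\nu_1$ and $\nu_2$ is concentrated on $\Omega$, provided that every open $O\subset\mathcal S_2$ satisfies
\[
\nu_2(O)\le\nu_1\{s_1:(s_1,s_2)\in\Omega\text{ for some }s_2\in O\}.
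\]

Let $I$ and $X$ be the selected index and mark, and let $n_i$ be the number of points with index $i$. Put $Z_i=R(U_i)$. Take $\nu_1$ to be the law of $(Z_i)_{i\ge1}$, take $\nu_2$ to be the law of $(I,R(X))$, and let $\Omega=\{((z_k)_k,(i,z)):z_i=z\}$. This set is closed. An open set has the form $O=\bigcup_i\{i\}\times O_i$. With $v_i=Q(R\in O_i)$,
\[
\nu_2(O)\le1-\E\prod_i(1-v_i)^{n_i}\le1-\prod_i(1-v_i)=\Prob(Z_i\in O_i\text{ for some }i).
\]
The second inequality is trivial if the last product vanishes. Otherwise it follows from Jensen's inequality and $\E n_i\le1$. So the coupling exists.

Draw $K$ from its conditional law given $(Z_i)_{i\ge1}$ under this coupling. Then $(K,Z_K)$ has the law of $(I,R(X))$. For $A\in\mathcal F$, write $Q(A\mid R)=\varphi(R)$. As $K$ depends on the proposals only through their likelihood ratios,
\[
\Prob(U_K\in A)=\E\,\varphi(Z_K)=\E_P[\varphi(R)]=\E_Q[R\,\varphi(R)]=P(A).\qedhere
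\]
\end{proof}

We now construct the sampler. As in greedy rejection sampling \cite{harsha}, a single proposal will serve a slab of layers whose thickness is the probability of reaching that proposal. The other layers are served by Poisson points, as in \cite{fanwagner}. The layers are visited from the top down, and the slabs start at the successive maxima of $f$.

Since $f$ is upper semicontinuous, it has a maximum on every closed interval. Put $z_0=1$. Given $z_{k-1}>0$, let $x_k$ maximize $f$ on $[0,z_{k-1}]$, and set
\[
f_k=f(x_k),\qquad z_k=W\bigl(h(x_k)-x_k\bigr),\qquad J_k=(z_k,x_k],\qquad \pi_k=x_k-z_k .
\]
Here $h(x_k)\ge x_k$ because $w\le1$. If $z_k=0$, we stop and put $f_{k+1}=0$. The \emph{slabs} $J_k$ are disjoint, and
\begin{equation}\label{eq:slabs}
\int_{J_k}\frac{\mathrm dx}{q(x)}=x_k,\qquad \pi_k\ge f_k\ge f_{k+1}\ge f(z_k),\qquad f\le f_k\ \text{ on }J_k .
\end{equation}
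If there are infinitely many slabs, then $\sum_k\pi_k\le1$ gives $f_k\to0$. Since $f_k\ge x_kq(x_1)$, it follows that $x_k\to0$.

Place exactly one point in each $J_k$, with density $1/(x_kq(x))$. Outside the slabs, place a Poisson process of intensity $\mathrm dx/f(x)$. All these choices are independent. A point at $x$ with mark $X$ is \emph{accepted} if $R(X)\ge h(x)$, which has probability $q(x)$. Select the rightmost accepted point.

The accepted Poisson points have intensity $\mathrm dx/x$. For $z_k\le x\le x_k$, the interval $(x,x_k]$ has no accepted point with probability $x/x_k$. Multiplying these probabilities, we see that $(x,1]$ has no accepted point with probability $x$, for every $x\in(0,1)$. The selected position is therefore uniform on $(0,1)$. Given this position, the selected mark has law $Q(\cdot\mid R\ge h(x))$. By \eqref{eq:mixture}, the scheme is exact.

It remains to assign indices. Let $\mu$ be the mean measure of the points, so that $\mu(J_k)=1$. Define the \emph{weight} $g=\pi_k$ on $J_k$ and $g=f$ elsewhere. The weight of the selected point lies in a set $A$ with probability $\int_{\{g\in A\}}g\dd\mu$. Give a point at $x$ the rank
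\[
s=\mu\{g>g(x)\}+V\mu\{g=g(x)\}
\]
and the index $\lceil s\rceil$, where $V$ is uniform on $(0,1)$ and drawn independently for each point. The mean measure of the ranks is Lebesgue measure on an initial interval of $(0,\infty)$. The selected rank has density $g^*$, the non-increasing rearrangement of $g$ with respect to $\mu$. Lemma~\ref{lem:average} now provides an exact sampler with
\[
p_i=\int_{i-1}^ig^*(s)\dd s .
\]
We call it the \emph{top-down sampler}. It does not depend on $t$.

To analyze it, define for $y>0$ and $s\ge0$
\[
\Lambda_y(s)=s+\frac1y\int_s^\infty g^*,\qquad
\Theta(y)=\int_0^1\frac{\mathrm dx}{\max\{f(x),y\}},\qquad
\Theta_k(y)=\int_{J_k}\frac{\mathrm dx}{\max\{f(x),y\}} .
\]
The function $\Lambda_y$ is convex with slope at most one, and $\Sigma(y)=\min_{N\in\mathbb N_0}\Lambda_y(N)$. The quantity $\Theta(y)$ is what the minimum over real $s$ would be if all points were Poisson. The next lemma bounds the saving $\Theta_k(y)-1$ obtained from one slab.

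\begin{lemma}\label{lem:slab}
Let $y>0$ satisfy $f(z_k)\le y\le f_k$. Put $a=\ln(f_k/y)$, $r=\pi_k/y$ and $\rho=f(z_k)/y$. Then
\begin{enumerate}
\item[(i)] $\Theta_k(y)\ge1+a/2$;
\item[(ii)] $\Theta_k(y)\ge(2-\rho)(1-1/r)+a/2$ if $r\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Theta_k=\Theta_k(y)$, $m=q(x_k)$ and $M=q(z_k)$. Dividing both $x$ and $y$ by $x_k$ changes none of $\Theta_k,a,r,\rho$, so we may take $x_k=1$. Then $f_k=m\le\pi_k\le M\le1$ and $\rho=Mz_k/y\le1$. On $J_k$ we have $f(x)\le\min\{m,Mx\}$. Splitting the integral at $y/M$ and $m/M$ gives
\begin{equation}\label{eq:B2}
\Theta_k\ge\frac{y/M-z_k}y+\frac1M\ln\frac my+\frac{1-m/M}m=\frac1m+\frac{a-\rho}M .
\end{equation}

(i) We use the inequality $a/(1-e^{-a})\ge1+a/2$, whose left side is read as $1$ at $a=0$. Suppose first that $m\ge1-e^{-a}$. By \eqref{eq:slabs}, the variable $u=\int_x^1\mathrm ds/q(s)$ runs from $0$ to $1$ over the slab, and $x\le1-mu$. Hence
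\[
\Theta_k=\int_0^1\min\Bigl\{\frac{q(x)}y,\frac1x\Bigr\}\dd u
\ge\int_0^1\min\Bigl\{e^a,\frac1{1-mu}\Bigr\}\dd u
\ge\int_0^1\frac{\mathrm du}{1-(1-e^{-a})u}=\frac a{1-e^{-a}} .
\]
Now suppose that $m<1-e^{-a}$. By \eqref{eq:B2}, $\Theta_k\ge1/m+(a-1)/M$. If $a\le1$, this is at least $a/m\ge a/(1-e^{-a})$. If $a>1$, it is at least
\[
\frac1m+a-1\ge a+\frac1{e^a-1}\ge1+\frac a2 .
\]
The last step holds because $a/2+1/(e^a-1)$ is minimized at $e^a=2+\sqrt3$, where it equals $1.024\ldots$.

(ii) Since $M/m\ge1+\ln(M/m)$, inequality \eqref{eq:B2} gives $M\Theta_k\ge1-\rho+\ln(M/y)$. Also $M/y=Mr+\rho$ and $M/y\ge r$. Using $\Theta_k\ge1$ from (i), we get
\[
\ln(r+\rho)-\ln\frac My\le\frac{(1-M)r}{M/y}\le1-M\le(1-M)\Theta_k .
\]
Adding the two bounds yields $\Theta_k\ge1-\rho+\ln(r+\rho)$. As $a\le\ln r$, it remains to check that
\[
\ln(r+\rho)-\frac12\ln r+\frac{2-\rho}r-1\ge0 .
\]
The left side is non-increasing in $\rho$, so we may take $\rho=1$. Now $\ln(r+1)\ge\ln r+\frac1{r+1}$ and $\frac12\ln r\ge\ln2+\frac12-\frac2r$. The left side is therefore at least $\ln2-\frac12-\frac1{r(r+1)}\ge\ln2-\frac23>0$.
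\end{proof}

We next set these savings against the cost of rounding. One good integer for each threshold will suffice for the entropy. For the Campbell cost we need two, so that the Kraft sum can be adjusted.

\begin{lemma}\label{lem:round}
Let $0<y\le f_1$ and $\delta=\ln(f_1/y)$. Then
\begin{enumerate}
\item[(i)] $\Sigma(y)\le\Theta(y)+1-e^{-\delta}-\delta/2$;
\item[(ii)] $\Lambda_y(N)\le\Theta(y)+1-\delta/2$ for at least two values of $N\in\mathbb N_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $g^*$ is the non-increasing rearrangement of $g$, every $\mu$-integrable function $\xi$ with values in $[0,1]$ satisfies
\begin{equation}\label{eq:bathtub}
\Lambda_y\Bigl(\int\xi\dd\mu\Bigr)\le\int\Bigl(\xi+(1-\xi)\frac gy\Bigr)\dd\mu .
\end{equation}
Let $k$ be the last index with $f_k\ge y$. By \eqref{eq:slabs}, Lemma~\ref{lem:slab} applies to $J_k$, and we use its notation $a,r,\rho$. Let $F$ be the set of $x$ outside the slabs with $f(x)\ge y$. Take $\xi$ to be the indicator of $F\cup J_1\cup\cdots\cup J_k$. Its integral is $s_0=k+\mu(F)$, and the right side of \eqref{eq:bathtub} equals
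\[
\Lambda^0:=\Theta(y)-\sum_{i\le k}\bigl(\Theta_i(y)-1\bigr).
\]
For $i<k$, Lemma~\ref{lem:slab}(i) gives $\Theta_i(y)\ge\Theta_i(f_{i+1})\ge1+\frac12\ln(f_i/f_{i+1})$. The sum telescopes, and so
\begin{equation}\label{eq:saving}
\Lambda_y(s_0)\le\Lambda^0\le\Theta(y)-\frac\delta2-\eta,\qquad\text{where }\eta:=\Theta_k(y)-1-\frac a2\ge0 .
\end{equation}

(i) Let $\vartheta$ be the fractional part of $\mu(F)$. The slope bound gives $\Lambda_y(s_0+1-\vartheta)\le\Lambda^0+1-\vartheta$. Alternatively, lower $\xi$ on $F$ by total mass $\vartheta$. Since $g\le f_1$ on $F$, this gives $\Lambda_y(s_0-\vartheta)\le\Lambda^0+\vartheta(e^\delta-1)$. Both arguments are integers, and $\min\{1-\vartheta,\vartheta(e^\delta-1)\}\le1-e^{-\delta}$.

(ii) Removing $J_k$ from the support of $\xi$, or adding $J_{k+1}$ to it, gives
\[
\Lambda_y(s_0-1)\le\Lambda^0+r-1,\qquad \Lambda_y(s_0+1)\le\Lambda^0+1-\rho .
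\]
The second bound uses $\pi_{k+1}\ge f(z_k)$. If $J_k$ is the last slab, then $\rho=0$ and that bound follows from the slope bound instead.

If $r\le2$, convexity shows that $\Lambda_y\le\Lambda^0+1$ on $[s_0-1,s_0+1]$. If $r>2$, put $\sigma=(2-\rho)/r\in(0,1)$. Convexity and the slope bound give
\[
\Lambda_y(s_0-\sigma)\le\Lambda^0+\sigma(r-1),\qquad \Lambda_y(s_0+2-\sigma)\le\Lambda^0+2-\rho-\sigma .
\]
Both increments equal $(2-\rho)(1-1/r)$, which is at most $1+\eta$ by Lemma~\ref{lem:slab}(ii). In either case, \eqref{eq:saving} shows that $\Lambda_y\le\Theta(y)+1-\delta/2$ on a closed subinterval of $[0,\infty)$ of length two. Such an interval contains two integers.
\end{proof}

\begin{theorem}\label{thm:entropy}
For every $P\ll Q$ and all $0<\alpha<1$, the top-down sampler satisfies
\begin{equation}\label{eq:entropy}
H_\alpha(K)\le\frac1{1-\alpha}\log\int_0^1f^{\alpha-1}\dd x\le R_\alpha(P\|Q)+c_\alpha .
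\end{equation}
It also satisfies $H_1(K)\le\dcs(P\|Q)+\log e$.
\end{theorem}

\begin{proof}
For $y>f_1$ we have $\Sigma(y)\le\Lambda_y(0)=1/y=\Theta(y)$. For $y\le f_1$ we use Lemma~\ref{lem:round}(i). For every $0<\alpha\le1$, its correction term integrates against $y^{\alpha-1}\dd y$ to
\[
f_1^\alpha\int_0^\infty e^{-\alpha\delta}\Bigl(1-e^{-\delta}-\frac\delta2\Bigr)\dd\delta
=f_1^\alpha\,\frac{\alpha-1}{2\alpha^2(1+\alpha)}\le0 .
\]
Replacing $\Sigma$ by $\Theta$ in \eqref{eq:entrep} therefore gives upper bounds. By Tonelli's theorem, they read
\[
\sum_ip_i^\alpha\le\int_0^1f^{\alpha-1}\dd x,\qquad H_1(K)\le\int_0^1\log\frac1{xq(x)}\dd x=R_1+\log e .
\]
The second inequality in \eqref{eq:entropy} is \eqref{eq:cheb}.
\end{proof}

Together with Theorem~\ref{thm:converse}, this proves \eqref{eq:main1}. Passing to the Campbell cost by the general coding theorem would lose up to one bit, so we construct the code directly.

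\begin{theorem}\label{thm:campbell}
Let $R_\alpha(P\|Q)<\infty$. If $t\ge t_0=\log e-1$, then
\[
L^*(t)\le R_\alpha(P\|Q)+\Gamma(t).
\]
If $0<t<t_0$, then
\[
L^*(t)\le R_\alpha(P\|Q)+c_\alpha+\log\frac9{4(1+\beta)}<R_\alpha(P\|Q)+c_\alpha+0.42 .
\]
\end{theorem}

\begin{proof}
Use the top-down sampler and fix $B\in(1/2,1)$. We will find $\lambda>0$ and a prefix code such that
\begin{equation}\label{eq:goal}
\E\,2^{t\ell_K}+\lambda\Bigl(B-\frac{(1-\beta)_+}2\Bigr)\le\int_0^1\chi_\lambda(f)\dd x .
\end{equation}
The theorem then follows from Proposition~\ref{prop:ideal}(ii) or (iii), applied with $B-(1-\beta)_+/2$ in place of $B$, on letting $B\uparrow1$. By \eqref{eq:cheb} and \eqref{eq:chi}, the right side of \eqref{eq:goal} is finite and equals $\lambda\sum_j2^{-j-1}\Theta(y_j)$.

We first choose the multiplier. Let
\[
N^-(y)=\#\{i:\min\{p_i,f_1\}>y\},\qquad N^+(y)=\#\{i:\min\{p_i,f_1\}\ge y\}.
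\]
Consider an integer $N\in[N^-(y),N^+(y)]$, and recall that $\Lambda_y(i)-\Lambda_y(i-1)=1-p_i/y$. If $y<f_1$, then $N$ minimizes $\Lambda_y$ over $\mathbb N_0$. If $y\ge f_1$, then $\Lambda_y(N)\le\Lambda_y(0)=\Theta(y)$. By Lemma~\ref{lem:round}(i), in both cases
\begin{equation}\label{eq:min}
N\le\Lambda_y(N)\le\Theta(y)+1-e^{-\delta}-\frac\delta2,\qquad\delta=\Bigl(\ln\frac{f_1}y\Bigr)_+ .
\end{equation}
Define $\kappa^\pm(\lambda)=\sum_j2^{-j-1}N^\pm(y_j)$. The terms with $y_j>f_1$ vanish, so these sums are finite by \eqref{eq:min}. The function $\kappa^-$ is positive, non-increasing and right-continuous, and its left limit is $\kappa^+$. It also satisfies $\kappa^-(e^\beta\lambda)=\kappa^-(\lambda)/2$. Hence we can fix $\lambda$ with
\[
\kappa^-(\lambda)\le B\le\kappa^+(\lambda).
\]
Let $j_0$ be the least $j$ with $y_j\le f_1$. Since $\mu(J_1)=1$ and $\pi_1\ge f_1$, we have $p_1\ge f_1$. Thus $N^-(y_j)\ge1$ for $j>j_0$, and $2^{-j_0-1}\le\kappa^-(\lambda)<1$. In particular, $j_0\ge0$.

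Next we meet the budget $B$ exactly. For $j\le j_0$, let $\mathcal N_j$ be the set of integers in $[N^-(y_j),N^+(y_j)]$, which is $\{0\}$ if $j<j_0$. For $j>j_0$, let $\mathcal N_j$ be the set of all $N\in\mathbb N_0$ that satisfy the inequality of Lemma~\ref{lem:round}(ii) at $y=y_j$. The latter set is a finite interval of integers with at least two elements, and it contains $N^\pm(y_j)$ by \eqref{eq:min}. Its elements are at most $\Theta(y_j)+1$. Therefore
\[
\sum_j2^{-j-1}\min\mathcal N_j\le B\le\sum_j2^{-j-1}\max\mathcal N_j<\infty .
\]
Start with $n_j=\min\mathcal N_j$. For $j=j_0,j_0+1,\ldots$ in turn, increase $n_j$ within $\mathcal N_j$ as far as the constraint $\sum_i2^{-i-1}n_i\le B$ permits. After step $j$, either $n_j=\max\mathcal N_j$, or the unused budget is less than
\[
2^{-j-1}\le\sum_{i>j}2^{-i-1}(|\mathcal N_i|-1).
\]
By induction, in both cases the unused budget is at most the sum on the right, which tends to zero. We obtain $n_j\in\mathcal N_j$ with $\sum_j2^{-j-1}n_j=B$.

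Let $\delta=\ln(f_1/y_{j_0})$, so that $\ln(f_1/y_{j_0+i})=\delta+i\beta$. By \eqref{eq:min} and the definition of $\mathcal N_j$,
\begin{align}
\sum_j\Delta_j\Prob(K>n_j)+\lambda B&=\lambda\sum_j2^{-j-1}\Lambda_{y_j}(n_j)\notag\\
&\le\int_0^1\chi_\lambda(f)\dd x+\lambda2^{-j_0-1}\Bigl[1-e^{-\delta}-\frac\delta2+\sum_{i\ge1}2^{-i}\Bigl(1-\frac{\delta+i\beta}2\Bigr)\Bigr]\notag\\
&\le\int_0^1\chi_\lambda(f)\dd x+\frac{\lambda(1-\beta)_+}2 .\label{eq:counts}
\end{align}
The last step holds because $j_0\ge0$ and the bracket equals $(1-e^{-\delta}-\delta)+(1-\beta)\le1-\beta$.

Finally we turn the counts into lengths. The sequence $(n_j)$ need not be monotone, so consider $A_i=\{j:n_j\ge i\}$ for each index $i$. Suppose that $A_i$ is non-empty, with least element $j$. Put $\ell_i=j$ if $A_i$ contains all larger integers, and $\ell_i=j+1$ otherwise. Since $\Delta_j$ increases with $j$, in both cases
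\[
2^{-\ell_i}\le\sum_{j\in A_i}2^{-j-1},\qquad 2^{t\ell_i}\le\sum_{j\notin A_i}\Delta_j .
\]
These lengths have Kraft sum at most $B$. If $A_i$ is empty, then $p_i=0$, because the left side of \eqref{eq:counts} is finite. Give such indices any lengths with total Kraft sum at most $1-B$. The resulting prefix code satisfies $\E\,2^{t\ell_K}\le\sum_j\Delta_j\Prob(K>n_j)$, and \eqref{eq:goal} follows from \eqref{eq:counts}.
\end{proof}

Theorems~\ref{thm:converse} and~\ref{thm:campbell} together prove \eqref{eq:main2}.

\begin{remark}
The condition $t\ge t_0$ is used twice: for the monotonicity of $\psi$ in Proposition~\ref{prop:ideal}, and for the sign of the bracket in \eqref{eq:counts}. We do not know whether \eqref{eq:main2} holds for smaller $t$. Note also that Lemma~\ref{lem:average} is an existence statement, and we make no claim about running time.
\end{remark}

\section{Asymptotic Analysis}

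When the divergence is large, short codewords can be discarded at little cost, and a crude rounding suffices.

\begin{lemma}\label{lem:crude}
In an exact candidate scheme, suppose that each point is given a length $l\in\mathbb Z$, independently of the marks. Suppose that the expected sum of $2^{-l}$ over all points is at most $B$, and that the selected length $l^*$ satisfies $\E\,2^{tl^*}\le C$. If $\tau\in\mathbb N_1$ and $B+2^{-\tau}<1$, then $2^{tL^*(t)}\le C+2^{t\tau}$.
\end{lemma}

\begin{proof}
Let $s_j$ be the expected number of points of length at most $j$, so that $\sum_j2^{-j-1}s_j\le B$. Give each point of length $j$ an independent uniform rank $s\in(s_{j-1},s_j]$ and the index $\lceil s\rceil$, and apply Lemma~\ref{lem:average}. Give index $i$ the length $\min\{j\ge\tau:i\le\lceil s_j\rceil\}$. By \eqref{eq:coderep}, the Kraft sum is at most $B+2^{-\tau}$, which leaves room for any unused indices. The transmitted length is distributed as a variable that is at most $\max\{l^*,\tau\}$.
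\end{proof}

\begin{theorem}\label{thm:highrate}
For every $t>0$ and every pair with $R_\alpha<\infty$,
\[
L^*(t)\le R_\alpha+\Gamma(t)+O\bigl(2^{-(1-\alpha)R_\alpha}\bigr),
\]
where the implied constant depends only on $t$. Consequently,
\[
\lim_{r\to\infty}\ \sup_{r\le R_\alpha(P\|Q)<\infty}\bigl(L^*(t)-R_\alpha(P\|Q)\bigr)=\Gamma(t).
\]
\end{theorem}

\begin{proof}
We use the layered scheme of \cite{fanwagner} with infinitesimal layers. Take a Poisson process on $(0,1)^2$ of intensity $\mathrm dx\dd u/(uq(x))$. Accept a point with mark $X$ if $R(X)\ge h(x)$, and select the accepted point with the largest $u$. The accepted points have intensity $\mathrm dx\dd u/u$, so the selected position is uniform on the square. The scheme is exact by \eqref{eq:mixture}.

Let $\tau=\lceil(1-\alpha)R_\alpha\rceil+2$, and use the lengths of Proposition~\ref{prop:ideal}(i) with $B=1-2^{1-\tau}$. Lemma~\ref{lem:crude} gives
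\[
2^{t(L^*(t)-R_\alpha)}\le2^{t\Gamma(t)}(1-2^{1-\tau})^{-t}+2^{t(\tau-R_\alpha)}=2^{t\Gamma(t)}+O\bigl(2^{-(1-\alpha)R_\alpha}\bigr).
\]
The limit follows from this bound and Theorem~\ref{thm:converse}.
\end{proof}

Since $L^*(t)\ge H^*_\alpha$, Theorems~\ref{thm:converse} and~\ref{thm:highrate} also show that $\Gamma(t)\ge c_\alpha$.

We turn to product distributions. Let $L^*_n(t)$ and $H^*_{\alpha,n}$ be the optimal costs for $(P^{\otimes n},Q^{\otimes n})$. As in \cite{fanwagner}, let $Q_{1/\alpha}$ have density $R^{1/\alpha}/Z$ with respect to $Q$, where $Z=\E_Q[R^{1/\alpha}]$. Then $D_{1/\alpha}(P\|Q)=\frac1t\log Z$. Let $\mu_\alpha$ and $V_\alpha$ be the mean and variance of $\ln R$ under $Q_{1/\alpha}$. A random variable is \emph{non-lattice} if it is not concentrated on any set of the form $a+b\mathbb Z$.

\begin{theorem}\label{thm:iid}
Let $t>0$, and suppose that $\E_Q[|\ln R|^pR^{1/\alpha}]<\infty$ for some $p\ge2$ with $p>t$. Suppose also that $\ln R$ is non-lattice under $Q_{1/\alpha}$. Then
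\begin{align*}
H^*_{\alpha,n}&=nD_{1/\alpha}(P\|Q)+\frac12\log(2\pi nV_\alpha)+\Bigl(\frac12-\alpha\Bigr)c_\alpha+o(1),\\
L^*_n(t)&=H^*_{\alpha,n}+\frac1t\log\frac{2^t-1}{t\ln2}-\log(2\ln2)+o(1).
\end{align*}
Moreover, $H^*_{\alpha,n}-R_\alpha(P^{\otimes n}\|Q^{\otimes n})\to0$.
\end{theorem}

\begin{proof}
The hypotheses give $Z<\infty$ and $0<V_\alpha<\infty$. In this proof, $w,W,h,q,f,\cW$ and $R_\alpha$ refer to the product pair.

We first expand $R_\alpha$. Let $S_n$ be a sum of $n$ independent copies of $\ln R$ under $Q_{1/\alpha}$, and let $E$ be an independent standard exponential variable. Let $\phi_n$ be the density of $(S_n-\alpha E-n\mu_\alpha)/\sqrt n$. With $z=n\mu_\alpha+\sqrt n\,u$, the change of measure in \cite[Prop.~2]{fanwagner} reads
\begin{equation}\label{eq:tilt}
\phi_n(u)=\frac{\sqrt n}\alpha\,\E\bigl[e^{-(S_n-z)/\alpha};\,S_n\ge z\bigr]=\frac{\sqrt n\,e^{z/\alpha}w(e^z)}{\alpha Z^n}.
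\end{equation}
In particular, $\cW=(\alpha Z^n)^\alpha n^{(1-\alpha)/2}\int\phi_n^\alpha$.

Let $\phi$ be the $N(0,V_\alpha)$ density. The local limit theorem for non-lattice variables with finite variance \cite{stone} states that $\sqrt n\,\Prob(S_n-z\in I)\to|I|\phi(u)$ for every $u$ and every bounded interval $I$. Approximating the exponential in \eqref{eq:tilt} from below by step functions, we get $\liminf_n\phi_n(u)\ge\phi(u)$. All these functions are probability densities, so $\phi_n\to\phi$ in $L^1$. By Rosenthal's inequality, $\int|u|^p\phi_n$ is bounded in $n$, as in the proof of \cite[Thm.~3]{fanwagner}. H\"older's inequality gives
\[
\int_{|u|>T}\phi_n^\alpha\le\Bigl(\int|u|^p\phi_n\Bigr)^\alpha\Bigl(\int_{|u|>T}|u|^{-p/t}\Bigr)^{1-\alpha},
\]
which tends to zero uniformly in $n$ as $T\to\infty$. On $[-T,T]$ we use $|\phi_n^\alpha-\phi^\alpha|\le|\phi_n-\phi|^\alpha$. It follows that $\phi_n^\alpha\to\phi^\alpha$ in $L^1$. Since $\int\phi^\alpha=(2\pi V_\alpha)^{(1-\alpha)/2}\alpha^{-1/2}$,
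\[
R_\alpha=nD_{1/\alpha}(P\|Q)+\frac12\log(2\pi nV_\alpha)+\Bigl(\frac12-\alpha\Bigr)c_\alpha+o(1).
\]

Next let $\nu_n$ be the probability measure $q^{\alpha-1}\dd x/\cW$ on $(0,1)$. We claim that
\begin{equation}\label{eq:nearone}
\frac1\cW\int_0^1f^{\alpha-1}\dd x=\int x^{\alpha-1}\dd\nu_n\to1 .
\end{equation}
As $R$ is not $P$-a.s.\ constant, we can fix $D'$ with $D(P\|Q)<D'<D_{1/\alpha}(P\|Q)$. The quantity $1-W(2^{nD'})$ is at most the $P^{\otimes n}$-probability that the likelihood ratio exceeds $2^{nD'}$. This tends to zero by the law of large numbers. Hence, for fixed $\epsilon\in(0,1)$ and large $n$,
\[
\frac\epsilon2\le q(1-\epsilon)\,h(1-\epsilon/2)\le q(1-\epsilon)\,2^{nD'},
\]
and so $q(1-\epsilon)^{\alpha-1}=o(\cW)$. Splitting the integral at $1-\epsilon$ gives
\[
1\le\int x^{\alpha-1}\dd\nu_n\le(1-\epsilon)^{\alpha-1}+\frac{q(1-\epsilon)^{\alpha-1}}{\alpha\cW},
\]
which proves \eqref{eq:nearone}. With \eqref{eq:entropy} and the lower bound in \eqref{eq:fw}, this yields both statements about $H^*_{\alpha,n}$.

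For the Campbell cost we show that the rounding errors of the ideal lengths are equidistributed, a method familiar from the analysis of block codes \cite{drmota}. Under $\nu_n$, the variable $u$ defined by $h(x)=e^{n\mu_\alpha+\sqrt nu}$ has density proportional to $\phi_n^\alpha$. By \eqref{eq:tilt},
\[
\log(\cW q^{-\alpha})=\sqrt n\,u\log e-\alpha\log\phi_n(u)+b_n
\]
for a constant $b_n$. For every integer $k\ne0$, the functions $\phi_n^\alpha e^{-2\pi\mathrm ik\alpha\log\phi_n}$ converge in $L^1$, by generalized dominated convergence. The Riemann--Lebesgue lemma and Weyl's criterion then show that, under $\nu_n$, the variable $\log(\cW q^{-\alpha})$ is asymptotically uniform modulo one. By \eqref{eq:nearone}, $\int|x^{\alpha-1}-1|\dd\nu_n\to0$, and $x\to1$ in probability. So the same conclusion holds for $\log(\cW f^{-\alpha})$ under $f^{\alpha-1}\dd x/\cW$.

For $c\in\mathbb R$, put $l_c(v)=\lceil\log(\cW v^{-\alpha})+c\rceil$. For either $v=q(x)$ or $v=f(x)$, we conclude that
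\begin{equation}\label{eq:equi}
\int_0^1\frac{2^{-l_c(v)}}v\dd x\to\frac{2^{-c}}{2\ln2},\qquad
2^{-tR_\alpha}\int_0^12^{t\,l_c(v)}\dd x\to2^{tc}\,\frac{2^t-1}{t\ln2}.
\end{equation}
Let $c^*=-\log(2\ln2)$. For the upper bound, take a Poisson process of intensity $\mathrm dx/f(x)$ on $(0,1)$ and select the rightmost accepted point. As before, its position is uniform and the scheme is exact. Assign the lengths $l_c(f(x))$ with $c>c^*$. By \eqref{eq:equi}, Lemma~\ref{lem:crude} applies with a fixed $\tau$ for all large $n$. Since $R_\alpha\to\infty$, letting $n\to\infty$ and then $c\downarrow c^*$ gives the upper bound on $L_n^*(t)$.

For the lower bound, consider any exact sampler and any set $I$ of $N$ indices. The measure $\Prob(K\in I,\,U_K\in\cdot\,)$ is dominated by both $P^{\otimes n}$ and $NQ^{\otimes n}$. Hence $\Prob(K\in I)\le W(N)$, and
\[
N+\frac{\Prob(K\notin I)}y\ge\int_0^\infty\min\Bigl\{1,\frac{w(s)}y\Bigr\}\dd s=\int_0^1\frac{\mathrm dx}{\max\{q(x),y\}} .
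\]
By \eqref{eq:coderep}, \eqref{eq:chi} and the Kraft inequality, every code satisfies $\E\,2^{t\ell_K}+\lambda\ge\int_0^1\chi_\lambda(q)\dd x$. Choose $\lambda=2(2^t-1)(2^{c^*}\cW)^{1+t}$, which is a constant times $2^{tR_\alpha}$. The minimum in \eqref{eq:chi} is then attained at $l_{c^*}$, so \eqref{eq:equi} gives
\[
2^{tL^*_n(t)}\ge\int_0^12^{t\,l_{c^*}(q)}\dd x+\lambda\Bigl(\int_0^1\frac{2^{-l_{c^*}(q)}}q\dd x-1\Bigr)
=2^{tR_\alpha}\Bigl(2^{tc^*}\,\frac{2^t-1}{t\ln2}+o(1)\Bigr).\qedhere
\]
\end{proof}

\begin{remark}
Theorem~\ref{thm:iid} shows that the converse $H_\alpha^*\ge R_\alpha$ of \cite{fanwagner} is asymptotically tight for these product pairs. For each $0<\alpha<1$, both ends of the range $0\le H^*_\alpha-R_\alpha\le c_\alpha$ are thus approached at arbitrarily large divergence.
\end{remark}

\end{document}
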